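\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,microtype}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\RoE}{\operatorname{RoE}}
\newcommand{\cost}{\operatorname{cost}}
\title{Online Facility Location with Maximum Delay\\
and Stochastic Arrivals: Beyond Fixed Assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online facility location in which a batch pays an opening cost,
a connection cost for each request, and the wait of its oldest request.
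Requests follow Poisson streams of known rates. Lu recently obtained a
deterministic long-run ratio of expectations $3$ in arbitrary metrics.
We improve this to $1+\beta-\beta^2/8<2.735$, where
$\beta=1/(1-e^{-1/2})$, under the same assumptions. The improvement
requires a new kind of policy, because $3$ is optimal for policies that
fix a facility for each request type. Our policy lets waiting requests
bid for any facility and keeps a static set of facilities as a fallback.
For uniform opening costs we obtain $1+1/\sqrt2<1.708$ with arbitrary
connection costs, and with randomization this bound holds for adversarial
arrivals too. Finally, we show that Lu's factor $e/(e-1)$ for shared
services does not extend to all stateless services. Without a universal
action no constant ratio is possible, and even with one no algorithm has
a constant ratio at every finite horizon.
\end{abstract}

\section{Introduction}\label{sec:intro}
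Suppose that depots are activated on demand, and that each activation
serves one group of waiting orders. The operator pays for the activation,
for the distance to each order, and for the wait of the oldest order in
the group. Waiting spreads the activation cost over more orders. It also
reveals which orders have actually arrived, and hence which depot suits
them.

Lu~\cite{lu} studied such problems under Poisson arrivals of known rates.
If one \emph{universal action} of bounded cost can serve any collection of
requests, the optimal long-run ratio is $e/(e-1)$. Facility location need
not have such an action, since connection costs grow with the number of
requests. For metric facility location, Lu proved the ratio $3$ with a
policy that soon fixes one facility for each request type. That policy
uses the first benefit of waiting but not the second. This leads to the
following question.
\begin{quote}\itshape
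Can a policy beat the factor three by choosing facilities after it sees
the requests, and how much of the guarantee $e/(e-1)$ survives without a
universal action?
\end{quote}

\subsection{Our contributions}
The model and the criterion are those of~\cite{lu}. In particular, the
offline optimum is unrestricted, and the algorithm finishes every finite
input without being told that it has ended.
\begin{itemize}
\item \textbf{A ratio below three in every metric.}
For arbitrary opening costs we give an efficient deterministic algorithm
with ratio less than $2.735$ (Theorem~\ref{thm:main}). The ratio falls
below $2.542$ if there is a facility at every request location.
\item \textbf{A matching barrier for fixed assignments.}
No policy that fixes its assignment can guarantee less than $3$, even if
it chooses its service times offline (Proposition~\ref{prop:fixed}).
The analysis in~\cite{lu} is therefore tight for that algorithm.
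\item \textbf{Comparable opening costs.}
If opening costs differ by a factor of at most $r$, we obtain
$1+\sqrt{r/2}$ without using the triangle inequality
(Theorem~\ref{thm:grid}). This policy solves a static problem exactly
in each period.
\item \textbf{No constant for general services.}
With arbitrary opening and connection costs, no randomized algorithm has
a constant ratio (Theorem~\ref{thm:nonmetric}). Thus neither the metric
in our main theorem nor the universal action in~\cite{lu} can be dropped.
The same instance rules out a uniform finite-horizon ratio for shared
services, a possibility left open in~\cite{lu}
(Corollary~\ref{cor:finite}).
\end{itemize}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}Xcc@{}}
\toprule
\textbf{Facility model}&\textbf{Lu~\cite{lu}}&\textbf{This paper}\\
\midrule
Metric, arbitrary opening costs&$3$&$2.735$\\
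Metric, a facility at every request location&$3$&$2.542$\\
Metric, uniform opening costs&$3$&$1.708$\\
Metric, fixed assignments only&$3$&$3$ is optimal\\
Nonmetric, uniform opening costs&--&$1.708$\\
Nonmetric, arbitrary opening costs&--&no constant\\
\bottomrule
\end{tabularx}
\caption{Long-run ratios under Poisson arrivals. All upper bounds are
deterministic. The lower bound $e/(e-1)\approx1.582$ of~\cite{lu}
applies to every row.}
\end{table}

We do not determine the optimal metric ratio. It lies between $e/(e-1)$
and $2.735$, and whether it equals $e/(e-1)$ remains open, even for
uniform opening costs.

\subsection{Our techniques}
\paragraph{Let waiting requests bid.}
A fallback facility that is cleared rarely costs one unit per unit time,
however many requests wait for it. These requests can therefore look for
a better service at no charge. Each bids less than its fallback distance,
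and the policy buys any batch that the bids pay for. The requests that
reach their fallback could not jointly pay for any batch, including the
batches of the offline optimum. This bounds their total bid on every input.

\paragraph{Grow the fallback set and stop at a random time.}
We add facilities at a rate equal to the current excess cost of serving
the demand. If $M(u)$ is the expected size of the set at time $u$, its
expected excess cost rate is then $M(u)+M'(u)$. An exponentially weighted
stopping time turns this into a multiple of $M(1/2)$. We bound $M(1/2)$
by the offline rate by running the same process, in random order, on time
slices of the input.

\paragraph{Cancel the unavoidable connection cost.}
Let $B$ be the cost rate of connecting every request to its nearest
facility. Our bound for the grown set increases with $B$. Our bound for
bidding on top of Lu's packing decreases with $B$. A fixed mixture of the
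two policies removes $B$.

\subsection{Related work}
\paragraph{Maximum delay.}
The closest work is~\cite{lu}. From it we take the time-slice comparison,
the ball packing of Section~\ref{sec:packing}, and the use of observed
arrival gaps in place of random bits. Under adversarial arrivals, Lu, Ren,
and Liu~\cite{lrl} obtain the optimal ratios $2$ and $e/(e-1)$ for
subadditive service costs. Their model lets two purchases share one delay
charge. Here each facility pays its own, so that theorem does not apply.

\paragraph{Additive delay.}
Facility location in which every request pays its own wait was studied by
Azar and Touitou~\cite{at} and by Bienkowski et al.~\cite{bbbm}.
The ratio of expectations under Poisson arrivals was used for matching
with delays by Mari et al.~\cite{mprs}.

\paragraph{Random-order facility location.}
Our growth process is a version of Meyerson's rule~\cite{meyerson}.
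Lemma~\ref{lem:scan} adapts the balanced-opening argument of Kaplan, Naori,
and Raz~\cite{knr}, in the form used by Huang and Jiang~\cite{hj}, to
request-dependent weights and prescribed sites. In those papers facilities
stay open and requests cannot wait. For that model with nonuniform costs,
Peng and Tang~\cite{pt} prove a lower bound of $3$ by letting the optimum
fit a facility to the realized requests. Proposition~\ref{prop:fixed}
exploits the same effect, with the set-system distances of Guha and
Khuller~\cite{gk}.

\paragraph{Bids and thresholds.}
Paying for a facility from clients' offers is the basis of the algorithms
of Jain and Vazirani~\cite{jv} and Jain et al.~\cite{jmmsv}. Bidding a
fixed fraction of a value, and accounting separately for what is left
unsold, is familiar from posted-price mechanisms~\cite{fgl}. The
exponential stopping density comes from randomized rent-or-buy~\cite{kmmo}.
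The shifted grid in Section~\ref{sec:grid} is a standard device.

\subsection{Organization}
Section~\ref{sec:model} fixes the notation. Section~\ref{sec:story} shows
why fixed assignments stop at three and outlines the way past this barrier.
Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:grid}
treats comparable opening costs, and Section~\ref{sec:lower} gives the
nonmetric lower bound.

\section{Model and Poisson preliminaries}\label{sec:model}
\subsection{Requests and batches}
Let $X$ be a set of $m\ge1$ request types and $F$ a finite nonempty set
of facilities with opening costs $c_f\ge0$. Except in
Sections~\ref{sec:grid} and~\ref{sec:lower}, $d$ is a metric on $X\cup F$.
Request $i$ has type $x_i$ and arrival time $a_i$. For a nonempty set $Q$
of requests, let $a_-(Q)$ and $a_+(Q)$ be its first and last arrival times.
Serving $Q$ at facility $f$ at time $t\ge a_+(Q)$ costs
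\[
 \cost(Q,f,t)=c_f+\sum_{i\in Q}d(x_i,f)+t-a_-(Q).
\]
A schedule pays the sum over its batches. The \emph{envelope} of a batch
is $[a_-(Q),t+c_f]$; its length is the batch's opening cost plus delay.
Put
\[
 b_x=\min_f d(x,f),\qquad s_x=\min_f\{c_f+d(x,f)\},\qquad \ell_x=s_x-b_x,
\]
and fix facilities $n(x)$ and $g(x)$ attaining $b_x$ and $s_x$.
We write $b_i,s_i,\ell_i$ for the values at $x_i$. Also let
$s_*=\max_xs_x$, $c_\Sigma=\sum_fc_f$, $z_+=\max\{z,0\}$, and
$d(x,\varnothing)=\infty$.

\subsection{Arrivals and the offline rate}
The types arrive as independent Poisson processes with known rates
$\lambda_x>0$. Set $\Lambda=\sum_x\lambda_x$ and $B=\sum_x\lambda_xb_x$.
Let $\ALG_T$ and $\OPT_T$ be the online and optimal offline costs of
serving the arrivals in $[0,T]$, including all costs incurred after $T$.
The algorithm does not know $T$. Its ratio of expectations is
\[
 \RoE(\ALG)=\limsup_{T\to\infty}\frac{\E[\ALG_T]}{V(T)},
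 \qquad V(T)=\E[\OPT_T].
\]
We assume $s_*>0$, since otherwise every request can be served for free.
The function $V$ is finite and nondecreasing. It is subadditive, because
consecutive intervals can be served separately. By Fekete's lemma,
\begin{equation}\label{eq:omega}
 \omega:=\lim_{T\to\infty}\frac{V(T)}T=\inf_{T>0}\frac{V(T)}T .
\end{equation}
We also use the Mecke identity~\cite[Theorem~4.1]{lp}. If $\Pi$ is a Poisson
process with finite intensity measure $\nu$ and $\psi\ge0$ is measurable,
then
\begin{equation}\label{eq:mecke}
 \E\sum_{p\in\Pi}\psi(p,\Pi\setminus\{p\})=\int\E[\psi(p,\Pi)]\,\nu(dp).
\end{equation}

\section{Fixed assignments: why three is a barrier}\label{sec:story}
\subsection{A facility for every realized batch}
A policy has a \emph{fixed assignment} if, at an almost surely finite
stopping time $\sigma$, it chooses a map $\pi:X\to F$ and serves every
later type-$x$ request at $\pi(x)$. The choice may be randomized.
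The facility algorithm of~\cite{lu} has this form.

\begin{proposition}\label{prop:fixed}
For every integer $k\ge3$ there is a metric instance with uniform opening
costs on which every policy with a fixed assignment has
$\RoE\ge(3k-2)/(k+3)$.
\end{proposition}
\begin{proof}
Take $k^3$ types of rate $k^{-2}$, so that $\Lambda=k$. For each $k$-subset
of types, create a facility of opening cost $2$, at distance $1$ from its
members and $3$ from the other types. Distinct types are at distance $2$,
as are distinct facilities. This is a metric.

Offline, serve each group of $k$ consecutive requests at its last arrival,
using a facility that contains their types. Connections have rate $k$,
openings have rate $2$, and delay has rate at most $1$. Hence
$\omega\le k+3$.

Condition on the history up to $\sigma$. A type assigned to a facility
that does not contain it pays $3$ per request. The members of $f$ that are
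assigned to $f$ have some total rate $\nu_f\le1/k$. The envelopes of the
batches at $f$ cover $[a_i,a_i+2]$ for each of their requests. A time in
$[\sigma+2,T]$ is therefore covered with probability at least
$1-e^{-2\nu_f}\ge2\nu_f(1-1/k)$. Adding connections, the conditional
expected cost is at least $k(3-2/k)(T-\sigma-2)_+$. Divide by $T$ and
apply dominated convergence.
\end{proof}

\subsection{Keep the assignment only as a fallback}
In this example a good facility exists for every batch, but it cannot be
named in advance. A waiting request must be able to leave its assigned
facility when a better batch appears.

Fix $S\subseteq F$ and a \emph{discount} $\theta\in[1/2,1]$, and put
$\kappa=1/\theta-1\in[0,1]$. Type $x$ bids
\[
 \alpha_x=b_x+\theta\bigl(d(x,S)-b_x\bigr).
\]
If $\alpha_x\ge s_x$, its requests are served alone on arrival. Define
\[
 q_x^\theta(S)=\min\{\ell_x,\ \theta(d(x,S)-b_x)\},\qquad
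 J_\theta(S)=|S|+\sum_x\lambda_xq_x^\theta(S).
\]
If every waiting request were served for its bid, the cost rate would be
at most $B+J_\theta(S)$. We show that the requests which fall back to $S$
add at most $\kappa(\omega-B)$.

\subsection{The two sets and the constant}
Let $\beta=1/(1-e^{-1/2})=2.5414\ldots$. We construct random sets
$S^{\rm g}$ and $S^{\rm p}$, by growth and by packing, such that
\[
 \E J_1(S^{\rm g})\le\beta\omega,\qquad
 \E J_\theta(S^{\rm p})\le(1+2\theta)\omega-B .
\]
The corresponding policies have rates at most $\beta\omega+B$ and
$(1+2\theta+\kappa)\omega-\kappa B$. Use them with probabilities
$1-\theta$ and $\theta$. Since $\theta\kappa=1-\theta$, the terms in $B$
cancel, leaving the ratio $(1-\theta)\beta+2\theta^2+1$. Its minimizer
and minimum are
\begin{equation}\label{eq:rho}
 \theta_*=\frac\beta4=0.6353\ldots,\qquad
 \rho=1+\beta-\frac{\beta^2}8=2.7340\ldots .
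\end{equation}

\section{Proof of the metric guarantee}\label{sec:proof}
\begin{theorem}\label{thm:main}
On every finite metric instance with nonnegative opening costs, the
deterministic Algorithm~\ref{alg:main} satisfies, for all $T>0$,
\[
 \E[\ALG_T]\le\rho\,\E[\OPT_T]+(2m+2)s_*+2(\sqrt T+1)(|F|+c_\Sigma).
\]
In particular, $\RoE(\ALG)\le\rho<2.735$. If $b_x=0$ for all $x$, always
taking its growth branch replaces $\rho$ by $\beta<2.542$.
\end{theorem}
We first analyze bidding for a given set, then construct the two sets,
and finally remove the randomness.

\subsection{The bidding policy}
Call a nonempty set $Q$ of pending requests \emph{profitable} at facility
$f$ and time $t$ if $\cost(Q,f,t)<\sum_{i\in Q}\alpha_{x_i}$.

\begin{algorithm}[ht]
\caption{\textsc{Bid}$(S,\theta)$}\label{alg:bid}
\begin{algorithmic}[1]
\Statex \textbf{When a request of type $x$ arrives:}
\If{$\alpha_x\ge s_x$}
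  \State Serve it at once at $g(x)$.
\Else
  \State Add it to the pending requests.
  \While{some pending set $Q$ is profitable at some facility $f$}
    \State Serve $Q$ at $f$.
  \EndWhile
\EndIf
\Statex \textbf{At the clearing times $1,4,9,\ldots$, after any arrivals:}
\State Send each pending request to its nearest facility in $S$, using
 one batch per facility.
\end{algorithmic}
\end{algorithm}

The loop is easy to implement. A profitable set exists at $f$ exactly when
some pending arrival time $u$ satisfies
$\sum_{i:\,a_i\ge u}(\alpha_{x_i}-d(x_i,f))_+>c_f+t-u$, where the sum is
over pending requests. The positive terms then form such a set. Every
request is served by the next clearing time.

\begin{lemma}[Bidding]\label{lem:bid}
On every finite input $I$ with arrivals in $[0,T]$, where $T>0$, the cost
of \textup{\textsc{Bid}}$(S,\theta)$ is at most
\[
 |S|T+\sum_{i\in I}\bigl(q^\theta_{x_i}(S)+(1-\kappa)b_i\bigr)
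 +\kappa\OPT(I)+2(\sqrt T+1)(|F|+c_\Sigma).
\]
\end{lemma}
\begin{proof}
Put $N=\lceil\sqrt T\rceil$, so that all requests are served by time $N^2$.
Call a request \emph{leftover} if it is served in a clearing step, and let
$L$ be the set of leftover requests.

A batch bought in the loop costs less than its bids, including its opening
and delay. A leftover request has connection cost
$d(x_i,S)=\alpha_{x_i}+\kappa(\alpha_{x_i}-b_i)$. The clearing batches at
$f\in S$ have total opening cost at most $Nc_f$ and total delay at most
$N^2$. Since $\min\{s_x,\alpha_x\}=b_x+q_x^\theta(S)$, the policy pays at most
\begin{equation}\label{eq:bidcost}
 \sum_{i\in I}\bigl(b_i+q^\theta_{x_i}(S)\bigr)
 +\kappa\sum_{i\in L}(\alpha_{x_i}-b_i)+|S|N^2+Nc_\Sigma .
\end{equation}

Let $Q\subseteq L$ be a nonempty set with a common clearing time. All its
members are still pending when the loop ends at time $a_+(Q)$. Therefore
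\begin{equation}\label{eq:unprofitable}
 \sum_{i\in Q}\alpha_{x_i}\le\cost(Q,f,a_+(Q))\qquad\text{for every }f\in F.
\end{equation}

Take an optimal schedule with the fewest batches. Each batch is served at
its last arrival. Two batches at one facility have disjoint intervals
$[a_-,a_+]$, since otherwise they could be merged at no extra cost. Split
the batches at the clearing times, serving each piece at its last arrival.
Each clearing time splits at most one batch per facility, so the cost
rises by at most $Nc_\Sigma$. Now delete all requests outside $L$.
Deleting $i$ saves at least $b_i$. Applying~\eqref{eq:unprofitable} to every
remaining batch gives
\[
 \sum_{i\in L}(\alpha_{x_i}-b_i)\le\OPT(I)+Nc_\Sigma-\sum_{i\in I}b_i .
\]
Substitute this in~\eqref{eq:bidcost}, and use $\kappa\le1$,
$N\le\sqrt T+1$, and $N^2\le T+2\sqrt T+1$.
\end{proof}

\subsection{The growth process}\label{sec:growth}
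Write $z_x(S)=q_x^1(S)=\min\{s_x,d(x,S)\}-b_x\in[0,\ell_x]$. Let
$(S_u)_{0\le u\le1/2}$ be the continuous-time Markov chain that starts at
$\varnothing$ and, for each type $x$, adds $n(x)$ at rate
$\lambda_xz_x(S_u)$. Independently draw $U\in[0,1/2]$ with density
$e^u/(\sqrt e-1)$, and set $S^{\rm g}=S_U$.

To compare this chain with the offline optimum, we use a finite version
of it. Let $A$ be a finite set of requests, each with $\ell_i>0$. A
\emph{scan} of $A$ starts with $S=\varnothing$ and visits $A$ in uniformly
random order. On visiting $i$, it draws an independent uniform
$\xi_i\in[0,\ell_i]$. If $\xi_i<z_{x_i}(S)$, it \emph{selects} $i$ and adds
$n(x_i)$ to $S$. The next proof follows the method of~\cite{knr,hj}.

\begin{lemma}[Random scan]\label{lem:scan}
For every $Q\subseteq A$ and $f\in F$, the expected number of selected
requests in $Q$ is at most $1+\sum_{i\in Q}2d(x_i,f)/\ell_i$.
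\end{lemma}
\begin{proof}
Put $d_i=d(x_i,f)$ and $r_i=d_i+b_i$. The function
\[
 \phi_S(v)=\min\Bigl\{d(v,S),\ \min_{f'\in F}\bigl(c_{f'}+d(v,f')\bigr)\Bigr\}
\]
is $1$-Lipschitz on $X\cup F$, and $z_x(S)=\phi_S(x)-b_x$. Writing
$Z=\phi_S(f)$ for the current set $S$, we obtain
\begin{equation}\label{eq:sandwich}
 (Z-r_i)_+\le z_{x_i}(S)\le Z-r_i+2d_i .
\end{equation}
Call $i\in Q$ \emph{balanced} if $\xi_i<(Z-r_i)_+$ at its visit. A balanced
request is selected. The first one, if there is one, is the \emph{pivot}.

If there is no pivot when $i\in Q$ is visited, then~\eqref{eq:sandwich}
shows that $i$ is selected but not balanced with conditional probability
at most $2d_i/\ell_i$. After a pivot $j$ we have
$Z\le d(f,n(x_j))\le r_j$. A later $i\in Q$ is then selected with
conditional probability at most $(2d_i+r_j-r_i)/\ell_i$. Counting the pivot
once, the expected number selected from $Q$ is at most
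\[
 1+\sum_{i\in Q}\frac{2d_i}{\ell_i}+\E[\Delta],\qquad
 \Delta=\sum_{i\in Q\text{ after the pivot }j}\frac{r_j-r_i}{\ell_i},
\]
where $\Delta=0$ if there is no pivot.

It remains to show $\E[\Delta]\le0$. Condition on the history before a
step at which there is still no pivot. Suppose that $k$ requests of $A$
are unvisited, and let $R$ be those in $Q$. Put $h_j=(Z-r_j)_+$. Request
$j\in R$ becomes the pivot at this step with probability $h_j/(k\ell_j)$.
The conditional contribution of the step to $\E[\Delta]$ is thus
\[
 \frac1k\sum_{i,j\in R}\frac{h_j(r_j-r_i)}{\ell_i\ell_j}
 =\frac1{2k}\sum_{i,j\in R}\frac{(h_j-h_i)(r_j-r_i)}{\ell_i\ell_j}\le0,
\]
because $h_j$ is a nonincreasing function of $r_j$. Sum over the steps.
\end{proof}

\begin{lemma}[Growth]\label{lem:growth}
One has $\E J_1(S^{\rm g})\le\beta\omega$.
\end{lemma}
\begin{proof}
Let $M(u)=\E|S_u|$. If $z_x(S)>0$ then $n(x)\notin S$, so each jump adds
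one new facility. The chain has finitely many states, and hence
$M'(u)=\E\sum_x\lambda_xz_x(S_u)$. It follows that
$\E J_1(S_u)=M(u)+M'(u)$ and
\[
 \E J_1(S^{\rm g})=\frac1{\sqrt e-1}\int_0^{1/2}\bigl(e^uM(u)\bigr)'\,du
 =\beta M(1/2).
\]
We prove that $M(1/2)\le\omega$.

Fix the arrivals in $[0,T]$. Request $i$ is \emph{active} during
$[a_i,a_i+\ell_i/2)$. Let $K(\tau)$ be the expected number of requests
selected by a scan of those active at time $\tau$. This is a step function
of $\tau$. We claim that
\begin{equation}\label{eq:slice}
 \int K(\tau)\,d\tau\le\OPT_T .
\end{equation}
Consider a batch $(Q,f,t)$ of an optimal schedule, and put $d_i=d(x_i,f)$.
A member with $2d_i\ge\ell_i$ is active for time at most $d_i$, so it
contributes at most $d_i$ to the integral. Call the other members
\emph{near}. A near member satisfies
$\ell_i\le s_i\le c_f+d_i<c_f+\ell_i/2$. Thus $\ell_i/2<c_f$, and it is
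active only inside the envelope of the batch. At each time in the envelope,
apply Lemma~\ref{lem:scan} to the active near members. The near members
contribute at most
\[
 c_f+t-a_-(Q)+\sum_{i\text{ near}}\frac{2d_i}{\ell_i}\cdot\frac{\ell_i}2 .
\]
The whole batch therefore contributes at most $\cost(Q,f,t)$, which
proves~\eqref{eq:slice}.

Now average over the input. For $\tau\in[s_*,T]$, the numbers of active
requests of the different types are independent Poisson variables with
means $\lambda_x\ell_x/2$. Generate the order of the scan by giving these
requests independent uniform labels in $[0,1/2]$. The labels of each type
$x$ form a Poisson process of rate $\lambda_x\ell_x$, independently across
types. Each such point is selected with probability $z_x(S)/\ell_x$.
The scan is thus a realization of the chain $(S_u)$, and
$\E K(\tau)=M(1/2)$. By~\eqref{eq:slice}, $(T-s_*)M(1/2)\le V(T)$.
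Divide by $T$ and let $T\to\infty$.
\end{proof}

\subsection{The discounted packing}\label{sec:packing}
The second set is the one constructed in~\cite{lu}. We repeat its short
analysis and evaluate it with the discounted objective.

For each type $x$, independently sample a Poisson process of radii on
$(0,s_x)$ with intensity $\lambda_x$. A point $(x,r)$ has the ball
$\{f\in F:d(x,f)<r\}$. Process the points by increasing $r+b_x$, and accept
a point if its ball is disjoint from all earlier accepted balls. Let
$S^{\rm p}$ consist of the facilities $n(x)$ for accepted points $(x,r)$
with nonempty balls.

For each type, only the first radius above $b_x$ affects this set.
Smaller radii have empty balls. A larger ball contains that first ball,
so it is rejected whether or not the first was accepted. Hence $m$
exponential variables suffice to sample $S^{\rm p}$.

\begin{lemma}[Packing]\label{lem:packing}
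For $\theta\in[1/2,1]$, one has
$\E J_\theta(S^{\rm p})\le(1+2\theta)\omega-B$.
\end{lemma}
\begin{proof}
Let $\mu$ be the expected number of accepted points. Points with $r\le b_x$
have empty balls and are accepted; their expected number is $B$. The other
accepted balls are disjoint and contain their facilities $n(x)$. Thus
$\E|S^{\rm p}|=\mu-B$.

Let $p_x(r)$ be the probability that an additional point $(x,r)$ would be
accepted. If it is rejected, its ball meets that of an earlier accepted
point $(y,u)$, with $u+b_y\le r+b_x$. Earlier decisions do not depend on
the additional point. Hence $n(y)\in S^{\rm p}$, and
$d(x,n(y))\le r+u+b_y\le b_x+2r$. This shows that
$\Pr\{d(x,S^{\rm p})>b_x+2r\}\le p_x(r)$. Since $\ell_x/(2\theta)\le s_x$,
\[
 \E q_x^\theta(S^{\rm p})
 =2\theta\int_0^{\ell_x/(2\theta)}\Pr\{d(x,S^{\rm p})>b_x+2r\}\,dr
 \le2\theta\int_0^{s_x}p_x(r)\,dr .
\]
By~\eqref{eq:mecke}, $\sum_x\lambda_x\int_0^{s_x}p_x(r)\,dr=\mu$.
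Therefore $\E J_\theta(S^{\rm p})\le(1+2\theta)\mu-B$.

To see that $\mu\le\omega$, give each actual request $i$ the radius
$a_i+s_i-\tau$ at times $\tau\in[a_i,a_i+s_i)$, and apply the packing rule
at each time. Consider an optimal batch at $f$. The ball of a member $i$
contains $f$ only before time $a_i+s_i-d(x_i,f)\le a_i+c_f$, hence only
inside the envelope. At most one accepted ball contains $f$ at any time.
The ball of $i$ is present without containing $f$ for time at most
$d(x_i,f)$. Summing over batches, the time integral of the accepted count
is at most $\OPT_T$. For $\tau\in[s_*,T]$ the radii have the law of the
sample above. Hence $(T-s_*)\mu\le V(T)$, and $\mu\le\omega$ follows.
\end{proof}

\subsection{The deterministic policy and its total cost}
Either set can be sampled from $2m+1$ independent uniform variables.
The packing needs $m$ of them. The growth process needs one for $U$ and
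two for each jump. It has at most $m$ jumps, since $z_x$ vanishes once
$n(x)$ is added. One more variable chooses the branch. As in~\cite{lu},
we read these variables from the first arrival gaps.

\begin{algorithm}[ht]
\caption{Deterministic facility location with bids}\label{alg:main}
\begin{algorithmic}[1]
\State Serve each of the first $2m+2$ requests on arrival at $g(x_i)$.
\State Let $t_1,\ldots,t_{2m+2}$ be their times, and set $t_0=0$ and
 $u_j=e^{-\Lambda(t_j-t_{j-1})}$.
\If{$u_1>\theta_*$}
 \State Compute $S=S^{\rm g}$ from $u_2,\ldots,u_{2m+2}$ and set $\theta=1$.
\Else
 \State Compute $S=S^{\rm p}$ from $u_2,\ldots,u_{2m+2}$ and set
 $\theta=\theta_*$.
\EndIf
\State Run \textsc{Bid}$(S,\theta)$ on later requests, measuring time from
 $\sigma=t_{2m+2}$.
\end{algorithmic}
\end{algorithm}

Computing $S$ takes $O(m|F|+m^2)$ operations on exact real numbers,
including logarithms and exponentials. Each later event takes time
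polynomial in $|F|$ and the number of pending requests.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
View the input as a prefix of an infinite stream, so that $\sigma$, $S$,
and $\theta$ are always defined. The gaps of the merged stream are
independent exponentials of rate $\Lambda$. Hence the $u_j$ are independent
uniforms. The packing branch has probability $\theta_*$, and within each
branch $S$ has the law analyzed above. Initialization costs at most
$(2m+2)s_*$.

Condition on the history up to $\sigma$. The remaining input is a fresh
Poisson input with horizon $h=(T-\sigma)_+\le T$. It costs nothing if $h=0$.
Otherwise apply Lemma~\ref{lem:bid} with horizon $h$ and take expectations.
Each term of the resulting bound is nondecreasing in $h$, because
$0\le\kappa\le1$. In both cases the conditional expected cost is at most
\[
 TJ_\theta(S)+(1-\kappa)TB+\kappa V(T)+2(\sqrt T+1)(|F|+c_\Sigma).
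\]
This bound no longer involves $h$, so its correlation with $S$ is irrelevant.

Put $\kappa_*=1/\theta_*-1$, and recall from~\eqref{eq:omega} that
$T\omega\le V(T)$. By Lemma~\ref{lem:growth}, the first three terms have
mean at most $\beta V(T)+TB$ in the growth branch. By
Lemma~\ref{lem:packing}, they have mean at most
$(1+2\theta_*+\kappa_*)V(T)-\kappa_*TB$ in the packing branch. Their overall
mean is at most
\[
 \bigl((1-\theta_*)\beta+2\theta_*^2+1\bigr)V(T)=\rho V(T),
\]
by~\eqref{eq:rho}. This proves the inequality. Since $s_*>0$, the sample in
Lemma~\ref{lem:packing} is nonempty with positive probability, so
$\omega\ge\mu>0$. The additive terms are therefore $o(V(T))$. If $B=0$,
the growth branch alone gives $\beta$.
\end{proof}

\section{A stronger guarantee for comparable opening costs}\label{sec:grid}
Bids are useful because different facilities may call for very different
waiting times. When the opening costs are comparable, one period suits all
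of them. In this section the connection costs $d(x,f)\ge0$ are arbitrary.

Suppose that $0<c_{\min}\le c_f\le c_{\max}$ for all $f$, and put
$r=c_{\max}/c_{\min}$ and $H=\sqrt{2c_{\min}c_{\max}}$. The \emph{grid policy}
with shift $\zeta\in[0,H)$ acts at times $\zeta,\zeta+H,\ldots$. At each of
them it serves all pending requests, choosing the batches and facilities
that minimize the cost of doing so at that time. We assume that this
finite problem is solved exactly and make no claim about running time.

\begin{theorem}\label{thm:grid}
With a uniformly random shift, the grid policy has expected cost at most
$(1+\sqrt{r/2})\OPT(I)$ on every fixed finite input $I$. Under Poisson
arrivals, the deterministic policy with $\zeta=0$ has
$\RoE\le1+\sqrt{r/2}$ and does not use the rates.
\end{theorem}
\begin{proof}
Cut the batches of an optimal schedule at the grid times, and serve each
piece at its original facility at the next grid time. In every period
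the policy pays no more than this schedule.

Consider a batch $Q$ at $f$, and let $w=a_+(Q)-a_-(Q)$. The expected number
of its pieces is at most $1+w/H$. Their waiting intervals are disjoint.
They lie between $a_-(Q)$ and the first grid time at or after $a_+(Q)$,
an interval of expected length $w+H/2$. Connections are unchanged.
The expected opening cost plus delay is at most
\[
 c_f\Bigl(1+\frac wH\Bigr)+w+\frac H2
 =\Bigl(1+\frac H{2c_f}\Bigr)c_f+\Bigl(1+\frac{c_f}H\Bigr)w
 \le\bigl(1+\sqrt{r/2}\bigr)(c_f+w).
\]
Summing over batches proves the first statement.

Under Poisson arrivals, the expected cost $G$ of a full period is finite
and independent of the shift. A partial period costs at most $G$ in
expectation. For every shift, $[0,T]$ contains at least $T/H-2$ full
periods. The first statement thus gives
$(T/H-2)G\le(1+\sqrt{r/2})V(T)$. The unshifted policy has expected cost at
most $(T/H+1)G\le(1+\sqrt{r/2})V(T)+3G$. As $G>0$, the former inequality
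also shows $V(T)\to\infty$.
\end{proof}

\section{Limitations without a metric}\label{sec:lower}
The main theorem allows arbitrary opening costs, and
Theorem~\ref{thm:grid} allows arbitrary connection costs. We now show that
one cannot allow both.

\paragraph{Idea.}
Requests belong to many classes and have $k$ levels of increasing rarity.
A shared batch connects one level of each class for free. Offline, it is
enough to choose the rarest level present and serve the others locally.
Online, serving a request locally is too expensive unless a rarer one is
about to arrive, and this cannot be known in time. Some class therefore
needs $k$ shared batches.

\subsection{No constant long-run ratio}
\begin{theorem}\label{thm:nonmetric}
For every integer $k\ge2$ there is a finite nonmetric facility instance
with Poisson arrivals such that, for every integer $T\ge1$,
\[
 \E[\OPT_T]\le3T\qquad\text{and}\qquad\E[\ALG_T]\ge kT/4
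\]
for every randomized online algorithm, even one that knows $T$.
\end{theorem}
\begin{proof}
Let $\varepsilon=1/(2k)$ and $\delta_1=1$, and define recursively
\[
 P_j=\prod_{i\le j}(1-e^{-\delta_i\varepsilon}),\qquad
 \delta_{j+1}=P_j/k^3 .
\]
The $\delta_j$ decrease, since $P_j\le\delta_j\varepsilon$. Choose an
integer $n$ with $\nu:=nP_k\ge2k^2$, and put
$\gamma_j=k/(nP_j)\le\varepsilon$ for $j\le k$.

For each class $v\in[n]$ and level $j\in[k]$ there is a type $(v,j)$ of rate
$\delta_j$. Class $v$ has a \emph{local} facility $f_v$ of opening cost $0$,
which connects type $(v,j)$ at cost $\gamma_j$. For each map
$\pi:[n]\to[k]$ there is a \emph{global} facility of opening cost $1$, which
connects every type $(v,\pi(v))$ at cost $0$. All other connections cost $1$.
Divide $[0,T)$ into unit blocks.

\paragraph{The offline schedule.}
At the end of each block, use one global batch for the highest level
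present in each class. This costs at most $2$. Serve the other requests
locally on arrival. A class receives a level above $j$ during the block
with probability at most $k\delta_{j+1}$, independently of its level-$j$
requests. The expected local cost per block is at most
\[
 \sum_{j<k}n\delta_j\cdot k\delta_{j+1}\cdot\gamma_j
 =\sum_{j<k}\frac{\delta_j}k\le1 .
\]

\paragraph{The online charges.}
Divide a block into $2k$ intervals of length $\varepsilon$, called in order
slot $1$, pause $1$, \ldots, slot $k$, pause $k$. Class $v$ is
\emph{$j$-ready} if, for every $i\le j$, a request of type $(v,i)$ arrives
in slot $i$. The first such request in each slot is \emph{marked}.
A class is $j$-ready with probability $P_j$.

A marked request of type $(v,j)$ is \emph{early} if it is served at $f_v$
before the end of pause $j$. Let $Y_j$ count the $j$-ready classes whose
marked level-$j$ request is early. Let $Y$ count the $k$-ready classes with
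a marked request that is not early but pays a positive connection cost.
Charge the block
\[
 \Gamma=\sum_{j\le k}\gamma_jY_j+\varepsilon Y .
\]
The sum is paid by the connections of early requests. A class counted by
$Y$ either pays a connection cost of $1$, or has a batch at its own local
facility that waits throughout a pause of this block. No payment is used
by two classes or two blocks. The opening and delay costs of global batches
are not used at all.

\paragraph{A class that needs $k$ global batches.}
Let $R$ be the number of $k$-ready classes. Let $D$ count those among them
in which some marked request pays a positive connection cost. Whether a
class is counted by $Y_j$ is decided by the end of pause $j$. By independent
increments, it then becomes $k$-ready with conditional probability
$P_k/P_j=\nu\gamma_j/k$. Also $1\le\nu\varepsilon/k$. Hence
\[
 \E D\le\sum_{j\le k}\frac{P_k}{P_j}\,\E Y_j+\E Y\le\frac\nu k\,\E\Gamma .
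\]
The variable $R$ is binomial with mean $\nu\ge8$. Chebyshev's inequality
gives $\Pr(R<\nu/2)\le4/\nu\le1/2$, and Markov's inequality gives
$\Pr(D\ge\nu/2)\le2\E\Gamma/k$. Therefore
\begin{equation}\label{eq:survive}
 \Pr(R>D)\ge\frac12-\frac{2\E\Gamma}k .
\end{equation}

If $R>D$, some class connects all its $k$ marked requests for free. Their
levels differ, so they lie in $k$ distinct global batches. For each such
batch $(Q,f,t)$, the interval $(a_-(Q),t+1]$ contains the right endpoint
of the block. Its length $W\ge1$ is the batch's opening cost plus delay,
and it contains at most $\lceil W\rceil\le2W$ integers. We may thus charge
a further $k/2$ to every block with $R>D$. By~\eqref{eq:survive}, the
expected total charge to each block is at least $k/4$.
\end{proof}

\subsection{Consequences for shared services}
The shared-service theorem of~\cite{lu} gives the long-run ratio $e/(e-1)$
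for stateless services under two conditions. First, each type has an
attained minimum singleton cost, which is a lower bound on the spatial cost
of every batch containing it. Second, there is a universal action of finite
cost. The instance above satisfies the first condition, with singleton
costs $\gamma_j$. Without the second condition, then, the factor $e/(e-1)$
cannot be replaced by any constant.

It is also shown in~\cite{lu} that the algorithm there has no uniform ratio
at finite horizons. This is true of every algorithm.

\begin{corollary}\label{cor:finite}
For every integer $k\ge2$ there is an instance satisfying both conditions
on which every randomized online algorithm has
$\E[\ALG_1]\ge(k/12)\,\E[\OPT_1]$, even if it knows the horizon.
\end{corollary}
\begin{proof}
Add a facility of opening cost $k$ that connects every type for free.
This is a universal action, and the singleton costs are unchanged.
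Repeat the preceding proof for the single block $[0,1)$. If $R>D$, the
algorithm either uses $k$ global batches or opens the new facility.
In both cases it pays at least $k$ in addition to $\Gamma$. Thus
\eqref{eq:survive} again gives $\E[\ALG_1]\ge k/4$, while $\E[\OPT_1]\le3$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{at} Y.~Azar and N.~Touitou. General framework for metric
optimization problems with delay or with deadlines. In \emph{FOCS}, 2019.
arXiv:1904.07131.
\bibitem{bbbm} M.~Bienkowski, M.~B\"ohm, J.~Byrka, and J.~Marcinkowski.
Online facility location with linear delay. In \emph{APPROX}, 2022.
arXiv:2110.15155.
\bibitem{fgl} M.~Feldman, N.~Gravin, and B.~Lucier. Combinatorial auctions
via posted prices. In \emph{SODA}, 2015.
\bibitem{gk} S.~Guha and S.~Khuller. Greedy strikes back: improved facility
location algorithms. \emph{J. Algorithms}, 31(1):228--248, 1999.
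\bibitem{hj} Y.~Huang and S.~H.-C. Jiang. The power of arrival times in
random-order online facility location. arXiv:2607.10564, 2026.
\bibitem{jmmsv} K.~Jain, M.~Mahdian, E.~Markakis, A.~Saberi, and
V.~V. Vazirani. Greedy facility location algorithms analyzed using dual
fitting with factor-revealing LP. \emph{J. ACM}, 50(6):795--824, 2003.
\bibitem{jv} K.~Jain and V.~V. Vazirani. Approximation algorithms for metric
facility location and $k$-median problems using the primal-dual schema and
Lagrangian relaxation. \emph{J. ACM}, 48(2):274--296, 2001.
\bibitem{knr} H.~Kaplan, D.~Naori, and D.~Raz. Almost tight bounds for online
facility location in the random-order model. In \emph{SODA}, 2023.
arXiv:2207.08783.
\bibitem{kmmo} A.~R. Karlin, M.~S. Manasse, L.~A. McGeoch, and S.~Owicki.
Competitive randomized algorithms for nonuniform problems.
\emph{Algorithmica}, 11(6):542--571, 1994.
\bibitem{lp} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}.
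Cambridge University Press, 2017.
\bibitem{lu} T.~Lu. Online network design with maximum delay and stochastic
arrivals. arXiv preprint, November 2026.
\bibitem{lrl} T.~Lu, R.~Ren, and S.~Liu. Online covering with maximum delay
under subadditive service costs. arXiv:2609.32675, 2026.
\bibitem{mprs} M.~Mari, M.~Paw\l{}owski, R.~Ren, and P.~Sankowski. Online
matching with delays and stochastic arrival times. arXiv:2210.07018, 2022.
\bibitem{meyerson} A.~Meyerson. Online facility location. In \emph{FOCS}, 2001.
\bibitem{pt} B.~Peng and Z.~G. Tang. Random-order online facility location
beyond uniform opening costs. arXiv:2607.22496, 2026.
\end{thebibliography}
\end{document}
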